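\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\vol}{vol}
\title{A Lagrange theorem for tree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the translations of the torus which are coded by a substitutive tree set (or dendric shift). A minimal translation of $\TT^d$ by a vector $\alpha$ has such a natural coding if and only if $1,\alpha_1,\ldots,\alpha_d$ is a basis of a number field. In every real number field of degree $d+1$, a dense set of vectors is coded with the least possible complexity $dn+1$. The proof uses an explicit family of Pisot substitutions and a characterization of tree sets up to conjugacy.
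\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends to all dimensions the correspondence between quadratic numbers and substitutive Sturmian sets. We begin with this correspondence and with what is known beyond dimension one.

A Sturmian set on two letters has $n+1$ words of length $n$ and codes an irrational rotation of the circle~\cite{MH}. It is built by a sequence of substitutions which follows the continued fraction expansion of the angle. By Lagrange's theorem, the expansion is eventually periodic exactly when the angle is quadratic. These angles are also those for which the set is substitutive (see~\cite{Fogg}).

Tree sets, now also called dendric, were introduced in~\cite{Acyclic}. They contain the Sturmian sets, the Arnoux--Rauzy sets and the regular interval exchange sets, and on $d+1$ letters they have complexity $dn+1$. It is proved in~\cite{Decoding} that the uniformly recurrent ones are closed under derivation and under maximal bifix decoding, and that they have an expansion in elementary automorphisms of the free group. Eventually periodic expansions correspond to substitutive tree sets~\cite{Rigidity}. One may therefore ask which numbers these periodic expansions represent, and in particular whether every number field is reached.

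The first example in higher dimension is due to Rauzy~\cite{Rauzy}. The Tribonacci set codes the translation of $\TT^2$ by $(\theta^{-1},\theta^{-2})$, where $\theta^3=\theta^2+\theta+1$. Its complexity is the least possible, since a natural coding of a minimal translation of $\TT^d$ has at least $dn+1$ words of length $n$~\cite{BB}. The result extends to the substitutive Arnoux--Rauzy sets on three letters~\cite{BJS}, whose letter frequencies lie in a set of measure zero. Almost every translation of $\TT^2$ has a coding of complexity $2n+1$~\cite{BST,FN}, but this gives no information on a prescribed algebraic vector.

In arbitrary degree, the closest results concern $\beta$-substitutions. They have discrete spectrum when $\beta$ is a Pisot number~\cite{Barge}, and those of affine complexity are determined in~\cite{FMP,BMP,KP}. The main family so obtained comes from polynomials $x^{d+1}-a_0x^d-\cdots-a_{d-1}x-1$ with all $a_j\ge0$, so that $\beta$ can have no other positive conjugate. Without any condition on the language, some power of every unimodular Pisot matrix is the matrix of a substitution with discrete spectrum~\cite{BST}.

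Our main result is that a minimal translation of $\TT^d$ by a vector $\alpha$ has a natural coding by a substitutive tree set if and only if $1,\alpha_1,\ldots,\alpha_d$ is a basis of a number field (Theorem~\ref{thMain}). There is no restriction on the degree, on the signature or on the basis. The necessity of the condition is essentially contained in the description of eigenvalues given in~\cite{FMN}. What is new is its sufficiency.

The proof rests on two results of independent interest. The first is that every large enough power of a Pisot unit of degree $d+1$ is the eigenvalue of a substitution on $d+1$ letters which generates a tree set and codes a translation of $\TT^d$ (Corollary~\ref{corPisot}). Thus every real number field other than $\Q$ has an analogue of the Tribonacci set. The second describes tree sets up to conjugacy. Eventually dendric shifts were introduced in~\cite{DP21} because tree sets are not closed under conjugacy. We show that a minimal shift is conjugate to the shift of a tree set if and only if it is eventually dendric and totally minimal (Corollary~\ref{corConj}).

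The alphabet of our codings depends on $\alpha$. It has the minimal size $d+1$ for a dense set of vectors in each field (Theorem~\ref{thDense}). We do not know whether $d+1$ letters suffice for every basis.

The paper is organized as follows. Section~\ref{secPrel} contains the definitions and two lemmas on natural codings.

In Section~\ref{secFold}, we define the folding of two letters and use it to characterize tree sets up to conjugacy.

In Section~\ref{secPisot}, we introduce our substitutions. We prove that they generate tree sets (Theorem~\ref{thTree}) and that they code translations (Theorem~\ref{thCoding}).

Finally, in Section~\ref{secMain}, we pass from one translation in a field to all of them, using a finite cover followed by foldings, and we prove the main result.

\section{Preliminaries}\label{secPrel}

In this section, we fix the notation for words, tree sets and codings. We refer to~\cite{Fogg} for the standard facts on substitutions.

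\subsection{Words and shifts}

Let $A$ be a finite alphabet and let $\varepsilon$ be the empty word. All the sets of words $S\subset A^*$ considered below contain $A$, are closed under taking factors, and are such that every $w\in S$ has an extension $awb\in S$ with $a,b\in A$. The \emph{complexity} of $S$ is the function $n\mapsto\Card(S\cap A^n)$.

The \emph{shift} $X(S)$ is the set of two-sided infinite words whose factors are in $S$, with the map $T$ given by $(Tx)_i=x_{i+1}$. We write $[a]=\{x\in X(S)\mid x_0=a\}$. The set $S$ is uniformly recurrent if and only if $X(S)$ is minimal. A shift is \emph{totally minimal} if $T^k$ is minimal for every $k\ge1$. If $T$ is minimal and $T^k$ is not, the shift splits into at least two clopen $T^k$-minimal sets, which $T$ permutes cyclically. A \emph{conjugacy} is a homeomorphism commuting with $T$.

Let $(e_a)_{a\in A}$ be the canonical basis of $\R^A$, and let $\bl(w)=\sum_a|w|_ae_a$ count the letters of a word $w$. A \emph{substitution} is a nonerasing morphism $\sigma:A^*\to A^*$. Its matrix $M$ is defined by $Me_a=\bl(\sigma(a))$, and $\sigma$ is \emph{primitive} if a power of $M$ is positive. In this case, the set $S_\sigma$ of factors of the words $\sigma^k(a)$ is uniformly recurrent.

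A set is \emph{substitutive} if it is the set of factors of $\rho(S_\sigma)$ for a primitive substitution $\sigma$ and a nonerasing morphism $\rho$. We use the same term for its shift, which is minimal and uniquely ergodic.

\subsection{Tree sets}

For $w\in S$, set
\[
L(w)=\{a\in A\mid aw\in S\},\qquad R(w)=\{b\in A\mid wb\in S\},
\]
and let $\ell(w)$ and $r(w)$ be their cardinalities. The \emph{extension graph} $G(w)$ is the bipartite graph with left vertices $L(w)$, right vertices $R(w)$, and an edge $(a,b)$ whenever $awb\in S$. It is a tree if $\ell(w)=1$ or $r(w)=1$. Otherwise $w$ is called \emph{bispecial}.

Following~\cite{DP17}, we say that $S$ is a \emph{tree set of characteristic $c$} if $G(w)$ is a tree for every nonempty $w\in S$ and $G(\varepsilon)$ is a forest with $c$ components. A \emph{tree set} is a tree set of characteristic $1$. Its complexity is $(\Card(A)-1)n+1$~\cite{Acyclic}. The shift $X(S)$ is \emph{eventually dendric} if $G(w)$ is a tree for all long enough $w\in S$.

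We will use the following observation several times.
\begin{quote}
$(*)$ If two vertices of a forest have a common neighbour, then identifying them, together with the two edges to this neighbour, gives a forest with the same number of components.
\end{quote}

\subsection{Natural codings}

Let $d\ge1$ and $\alpha\in\R^d$. The translation $R_\alpha:y\mapsto y+\alpha$ of $\TT^d=\R^d/\Z^d$ is minimal if and only if $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\Q$. It is then ergodic and totally minimal. We set
\[
\mm_\alpha=\Z+\Z\alpha_1+\cdots+\Z\alpha_d .
\]

Assume that $R_\alpha$ is minimal. A \emph{lift} of $R_\alpha$ on a shift $X$ is a continuous map $\varphi:X\to\R^d$ for which there are vectors $z_a\in\alpha+\Z^d$, $a\in A$, such that
\[
\varphi(Tx)=\varphi(x)+z_{x_0}\qquad\text{for all }x\in X.
\]
We denote by $\bar\varphi:X\to\TT^d$ its reduction modulo $\Z^d$. This map is onto, since its image is closed and invariant.

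The shift $X$ is a \emph{natural coding} of $R_\alpha$ if it is minimal and has a lift $\varphi$ such that almost every point of $\TT^d$ has exactly one preimage under $\bar\varphi$. We then also say that its set of factors is a natural coding.

This definition gives the usual geometric picture. Up to null sets, the compact sets $\varphi([a])$ form a partition of a fundamental domain of $\Z^d$. The translation $R_\alpha$ moves $\varphi([a])$ by $z_a$, and $X$ codes the orbits. Moreover, $\bar\varphi$ is a measurable isomorphism for any invariant probability measure on $X$.

The pieces are also regular. Indeed, let $U$ be clopen. The open set $\TT^d\setminus\bar\varphi(X\setminus U)$ is contained in $\bar\varphi(U)$. It contains the images of the points of $U$ which are alone in their fibre, and these points are dense in $U$ by minimality. Thus $\bar\varphi(U)$ is the closure of its interior. Its boundary lies in the null set $\bar\varphi(U)\cap\bar\varphi(X\setminus U)$.

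In the two following lemmas, $X$ need not be minimal.

\begin{lemma}\label{lemDegree}
Let $\varphi$ be a lift of a minimal translation $R_\alpha$ on a shift $X$. Assume that, for each letter $a$, almost every point of $\varphi([a])$ has only one preimage in $[a]$. Then $\nu=\sum_a\vol\varphi([a])$ is a positive integer, and almost every point of $\TT^d$ has $\nu$ preimages under $\bar\varphi$.
\end{lemma}
\begin{proof}
The number $n(y)\ge1$ of preimages of $y$ is invariant under $R_\alpha$. For almost every $y$, it equals $\sum_a\Card(\varphi([a])\cap(y+\Z^d))$. Hence $n$ is measurable and has integral $\nu$. By ergodicity, it is constant almost everywhere.
\end{proof}

\begin{lemma}\label{lemUnique}
Let $\varphi$ be a lift of a minimal translation $R_\alpha$ on a shift $X$. If some point has only one preimage under $\bar\varphi$, then $X$ has only one $T^k$-minimal subset for each $k\ge1$. In particular, a natural coding is totally minimal.
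\end{lemma}
\begin{proof}
Since $R_\alpha^k$ is minimal, every $T^k$-minimal subset is mapped onto $\TT^d$. So all of them contain the preimage in question.
\end{proof}

\section{Folding}\label{secFold}

In this section, we show how to lower the characteristic of a tree set without changing its shift up to conjugacy. The operation is a Stallings folding~\cite{Stallings}, applied to a pair of letters chosen so that the tree condition is preserved.

\subsection{Adjacent letters}

Let $S$ be a tree set of characteristic $c$. For a letter $a$, the \emph{origin} $o(a)$ is the component of $G(\varepsilon)$ containing the right vertex $a$. The \emph{terminus} $t(a)$ is the component containing the left vertex $a$. Thus $ab\in S$ implies $t(a)=o(b)$.

Two distinct letters $a,b$ are \emph{adjacent} if, for every $n$, there is a word $u$ of length $n$ such that $ua,ub\in S$. Adjacent letters have the same origin.

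\begin{lemma}\label{lemAdj}
Let $S$ be a tree set of characteristic $c$.
\begin{enumerate}
\item[\rm(i)] If $a,b$ are adjacent and $wa,wb\in S$, there is exactly one letter $x$ such that $xwa,xwb\in S$.
\item[\rm(ii)] Two letters with the same origin are joined by a chain of adjacent letters.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $ua,ub,u'a,u'b\in S$ for distinct words $u,u'$ of the same length. If $v$ is their longest common suffix, then $G(v)$ contains a cycle of length $4$, which is impossible. So for each $n$ there is exactly one word $u_n$ of length $n$ with $u_na,u_nb\in S$, and $u_n$ is a suffix of $u_{n+1}$. Since $w=u_{|w|}$, the statement follows.

(ii) For $n\ge1$, let $\Gamma_n$ be the graph on $A$ in which $a,b$ are joined if $ua,ub\in S$ for some $u$ of length $n$. The components of $\Gamma_1$ are the sets of letters with a given origin. Clearly $\Gamma_{n+1}\subset\Gamma_n$. If $ua,ub\in S$ with $|u|=n$, a path between the right vertices $a$ and $b$ of $G(u)$ gives a path from $a$ to $b$ in $\Gamma_{n+1}$. Thus all the $\Gamma_n$ have the same components. The sequence $(\Gamma_n)$ is eventually constant, and its limit is the adjacency graph.
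\end{proof}

\begin{proposition}\label{propFold}
Let $S$ be a tree set of characteristic $c$, and let $a,b$ be adjacent letters with $t(a)\ne t(b)$. Let $f$ be the morphism which sends $b$ to $a$ and fixes the other letters. Then $f(S)$ is a tree set of characteristic $c-1$ on $A\setminus\{b\}$, and $f$ is a conjugacy from $X(S)$ onto $X(f(S))$. If $S$ is a natural coding of $R_\alpha$, so is $f(S)$.
\end{proposition}
\begin{proof}
Let $w\neq w'$ be words of $S$ with $f(w)=f(w')$. At a position where they differ, their letters are $a$ and $b$. Suppose that this position is not the last one. The next letters have distinct origins, namely $t(a)$ and $t(b)$. So they are not equal, and they do not form the pair $\{a,b\}$. This contradicts $f(w)=f(w')$. Hence $\{w,w'\}=\{ua,ub\}$ for some word $u$. In particular, $f$ is injective on $X(S)$ and is a conjugacy onto $X(f(S))$.

Let $z\in f(S)$ be nonempty. Let $G'$ be the union of the graphs $G(w)$ for the one or two preimages $w$ of $z$ in $S$. If there are two preimages $ua$ and $ub$, then $G(ua)$ and $G(ub)$ have no common right vertex because $t(a)\neq t(b)$. They have exactly one common left vertex by Lemma~\ref{lemAdj}~(i). So $G'$ is a tree in both cases.

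The extension graph of $z$ in $f(S)$ is obtained by applying $f$ to the vertices of $G'$. All the left vertices of $G'$ have the same terminus, so $f$ is injective on them. If $a$ and $b$ are both right vertices of $G'$, they belong to the same graph $G(w)$ since they have the same origin. They then have a common neighbour by Lemma~\ref{lemAdj}~(i). By $(*)$, the extension graph of $z$ is a tree.

The extension graph of $\varepsilon$ in $f(S)$ is obtained from $G(\varepsilon)$ in two steps. We first identify the right vertices $a,b$, which have a common neighbour. We then identify the left vertices $a,b$, which lie in distinct components. The result is a forest with $c-1$ components.

Finally, let $\varphi$ be a lift with vectors $(z_y)_{y\in A}$. Define a function $\psi$ on the components of $G(\varepsilon)$, with values in $\Z^d$, by $\psi(t(b))=z_a-z_b$ and $\psi=0$ elsewhere. Then $\varphi'(x)=\varphi(x)+\psi(o(x_0))$ is a lift with the same reduction as $\varphi$. Its vectors are $z'_y=z_y+\psi(t(y))-\psi(o(y))$. Since $z'_a=z'_b$, the map $\varphi'\circ f^{-1}$ is a lift on $X(f(S))$.
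\end{proof}

\begin{example}
Let $S$ be the set of factors of the image of the Fibonacci word $01001010\cdots$ by the morphism $0\mapsto a$, $1\mapsto bc$. Its words of length $2$ are $aa,ab,bc,ca$, and it is a tree set of characteristic $2$. The letters $a,b$ are adjacent and $t(a)\ne t(b)$. Folding them gives the image of the Fibonacci word by $0\mapsto a$, $1\mapsto ac$, which is Sturmian.
\end{example}

\subsection{Tree sets up to conjugacy}

\begin{theorem}\label{thFold}
Let $S$ be a tree set of characteristic $c$ on $A$ such that $X(S)$ is totally minimal. There is a letter-to-letter morphism $f$ such that $f(S)$ is a tree set on $\Card(A)-c+1$ letters and $f$ is a conjugacy from $X(S)$ onto $X(f(S))$. If $S$ is a natural coding of $R_\alpha$, so is $f(S)$.
\end{theorem}
\begin{proof}
By induction on $c$, it is enough to show that Proposition~\ref{propFold} applies when $c\ge2$. Suppose that it does not. Then adjacent letters have the same terminus. By Lemma~\ref{lemAdj}~(ii), there is a map $\chi$ on the set of components such that $t(a)=\chi(o(a))$ for all $a$. The map $x\mapsto o(x_0)$ is then a factor map from $X(S)$ onto a system with $c$ points. This system is minimal, hence is a cycle of length $c$. So $T^c$ is not minimal, a contradiction.
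\end{proof}

\begin{corollary}\label{corConj}
A minimal shift is conjugate to the shift of a tree set if and only if it is eventually dendric and totally minimal.
\end{corollary}
\begin{proof}
Let $X(S)$ be totally minimal, with $G(w)$ a tree whenever $|w|\ge m$. Recode it by its overlapping blocks of length $m+1$. A nonempty word of the new set has the extension graph of a word of $S$ of length greater than $m$. The extension graph of the empty word is the disjoint union of the $G(w)$ with $|w|=m$. So Theorem~\ref{thFold} applies.

The converse is known. Eventually dendric shifts are closed under conjugacy~\cite{DP21}. The shift of a uniformly recurrent tree set has no rational continuous eigenvalue other than $1$~\cite{Rigidity}, that is, it is totally minimal.
\end{proof}

\section{Tree sets and Pisot units}\label{secPisot}

In this section, the alphabet is $A=\{0,1,\ldots,d\}$ with $d\ge1$. We define a family of substitutions whose characteristic polynomials have coefficients of arbitrary signs. We then prove that they generate tree sets and code translations.

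\subsection{A family of substitutions}

Let $N,N'$ be positive integers with $|N'-N|=1$, and set $m=\min(N,N')$. Let $b_1,\ldots,b_{d-1}$ be distinct integers in $[1,m-1]$, and let $c_1,\ldots,c_{d-1}$ also be distinct integers in $[1,m-1]$. We define
\begin{equation}\label{eqSigma}
\sigma(0)=0^N1,\qquad
\sigma(j)=0^{b_j}\,(j+1)\,0^{c_j}\,1\quad(1\le j<d),\qquad
\sigma(d)=0^{N'}1 .
\end{equation}
This substitution is primitive. The words $\sigma(a)$, which we call \emph{blocks}, are distinct. Each of them begins with $0$ and ends with its only occurrence of $1$.

Let $M$ be the matrix of $\sigma$. Set $u_j=e_j-e_0$ for $1\le j\le d$, and $u_{d+1}=0$. Set also
\begin{equation}\label{eqCoeff}
a_0=N+1,\qquad a_j=b_j+c_j-N+1\quad(1\le j<d),\qquad a_d=N'-N .
\end{equation}
A direct computation gives
\begin{equation}\label{eqCompanion}
Me_0=a_0e_0+u_1,\qquad Mu_j=a_je_0+u_{j+1}\quad(1\le j\le d).
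\end{equation}
Thus $M$ is a companion matrix in the basis $e_0,u_1,\ldots,u_d$ of $\Z^A$. Its characteristic polynomial is
\begin{equation}\label{eqP}
P(x)=x^{d+1}-a_0x^d-a_1x^{d-1}-\cdots-a_d ,
\end{equation}
and $\det M=\pm1$.

The next proof follows the usual method of desubstituting bispecial words~\cite{Cassaigne,GLL}.

\begin{theorem}\label{thTree}
For every substitution $\sigma$ of the form~\eqref{eqSigma}, the set $S_\sigma$ is a tree set.
\end{theorem}
\begin{proof}
In a word of $X(S_\sigma)$, the maximal runs of zeros appear, with their neighbours, as
\[
10^m1,\qquad 10^{m+1}1,\qquad 10^{b_j}(j+1),\qquad (j+1)0^{c_j}1\qquad(1\le j<d).
\]

\emph{Words without the letter $1$.} If such a word contains a letter $j\ge2$, then $\ell=r=1$. The graph $G(0^{m+1})$ is a single edge. The graph $G(0^m)$ is the path with edges $(0,1),(1,1),(1,0)$. For $0\le t<m$, the graph $G(0^t)$ consists of the path with edges $(1,0),(0,0),(0,1)$ and of some vertices $j\ge2$. Each of these is a leaf attached to the vertex $0$ or $1$ of the other side. All these graphs are trees.

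\emph{Words containing $1$.} Such a word can be written in a unique way as $w=s\sigma(v)p$, where $s$ ends with the first $1$ of $w$ and $p$ contains no $1$. Let $A_s$ be the set of letters $a$ such that $s$ is a suffix of $\sigma(a)$. For $a\in A_s$, let $x(a)$ be the letter preceding this suffix in $1\sigma(a)$. Let $B_p$ be the set of letters $b$ such that $p$ is a prefix of $\sigma(b)$. For $b\in B_p$, let $y(b)$ be the letter following this prefix in $\sigma(b)$.

Let $G'$ be the subgraph of $G(v)$ formed by its edges in $A_s\times B_p$. Since the letter $1$ marks the ends of the blocks, $G(w)$ is the image of $G'$ under the maps $x$ and $y$.

Let $\kappa(a)$ be the length of the last run of zeros in $\sigma(a)$, and $\iota(a)$ the length of the first one. Both functions are injective on $A$, and both take their two largest values at $0$ and $d$.

If $s$ contains a letter $j\ge2$, then $A_s$ has one element. Otherwise $s=0^k1$ and $A_s=\{a\mid\kappa(a)\ge k\}$, and $x(a)=0$ if and only if $\kappa(a)>k$. In both cases $\ell(w)\le2$. Symmetrically, either $B_p$ has one element, or $p=0^l$ and $B_p=\{b\mid\iota(b)\ge l\}$, with $y(b)=0$ if and only if $\iota(b)>l$. So $r(w)\le2$. Together with the first part, this shows that the only words which can have three extensions on one side are the $0^t$ with $t<m$.

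We now prove that $G(w)$ is a tree by induction on $|w|$. We may assume that $w$ is bispecial, so that $s=0^k1$ and $p=0^l$. Suppose first that $\ell(v)\le2$ and $r(v)\le2$. Since $w$ is bispecial, we have $L(v)\subset A_s$ and $R(v)\subset B_p$, and the maps $x,y$ are injective on these sets. Hence $G(w)$ is isomorphic to $G(v)$, which is a tree.

There remains the case $v=0^t$ with $t<m$. The sets $A_s$ and $B_p$ have at least two elements, so they contain $0$, and $(0,0)$ is an edge of $G'$. Every left vertex $a\ne0$ of $G'$ has a common neighbour in $G'$ with the left vertex $0$. Indeed, if $a=1$, this neighbour is the right vertex $0$. If $a\ge2$, the only neighbour of $a$ is $0$ or $1$, and it is joined to the left vertex $0$. The symmetric statement holds for the right vertices. In particular, $G'$ is connected, and so it is a tree.

The map $x$ identifies the left vertices $a$ with $\kappa(a)>k$ and no others. If there are at least two of them, then $0$ is one of them. The same holds for $y$. Thus $G(w)$ is obtained from $G'$ by a sequence of identifications of the type $(*)$, and it is a tree.
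\end{proof}

\begin{example}
The number $\lambda=(1+2\cos(2\pi/7))^4$ is a root of $x^3-26x^2+13x-1$. All its conjugates are positive. It is the dominant eigenvalue of
\[
0\mapsto0^{25}1,\qquad 1\mapsto0^5\,2\,0^6\,1,\qquad 2\mapsto0^{26}1,
\]
which generates a tree set of complexity $2n+1$.
\end{example}

\subsection{The associated translations}

A \emph{Pisot unit} is a real algebraic unit greater than $1$ whose other conjugates have modulus less than $1$.

In the next proof, the construction of $\varphi$ and the first volume argument are classical~\cite{Rauzy,AI,CS}. We include them for completeness. A dominant coefficient is also used, for $\beta$-expansions, in~\cite{ARS}.

\begin{theorem}\label{thCoding}
For every $d\ge1$ there is $\delta>0$ with the following property. Let $P$ be a polynomial~\eqref{eqP} with integer coefficients such that $a_d=\pm1$ and $|a_j|\le\delta a_0$ for $1\le j\le d$. Then $P$ is the minimal polynomial of a Pisot unit $\lambda$, and it is the characteristic polynomial of a substitution $\sigma$ of the form~\eqref{eqSigma}. The tree set $S_\sigma$ is a natural coding of $R_\beta$, where
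\[
\beta=(\lambda^{-1},\lambda^{-2},\ldots,\lambda^{-d}).
\]
\end{theorem}
\begin{proof}
The symbols $o(1)$ and $O(1)$ refer to $\delta\to0$ with $d$ fixed, uniformly in $P$. Note that $a_0\ge1/\delta$.

\emph{The substitution.} Take $N=a_0-1$ and $N'=N+a_d$. For $j=1,\ldots,d-1$ in turn, choose an integer $b_j\in[N/3,N/2]$ and set $c_j=N-1+a_j-b_j$. At each step, fewer than $2d$ values of $b_j$ must be avoided to keep the $b_i$ distinct and the $c_i$ distinct. For small $\delta$ this is possible, and all these numbers lie in $[1,m-1]$. By~\eqref{eqCoeff}, the characteristic polynomial of $\sigma$ is $P$. We set $X=X(S_\sigma)$.

\emph{The contraction.} For small $\delta$, the function $P(x)/x^d$ changes sign between $a_0-1$ and $a_0+1$. Let $\lambda$ be a root in this interval. By~\eqref{eqCompanion}, the vector
\begin{equation}\label{eqV}
\bv=e_0+\sum_{j=1}^d\lambda^{-j}u_j
\end{equation}
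satisfies $M\bv=\lambda\bv$. Its coordinates $v_a$ are positive, their sum is $1$, and $v_0=1-o(1)$. So $\lambda$ is the Perron eigenvalue of $M$.

Let $f_1,\ldots,f_d$ be the canonical basis of $\R^d$, and set $f_{d+1}=0$. Define a linear map $\pi:\R^A\to\R^d$ by
\[
\pi e_0=\beta,\qquad \pi u_j=-f_j\quad(1\le j\le d).
\]
It is onto and its kernel is $\R\bv$. Hence there is a linear map $B$ of $\R^d$ such that $B\pi=\pi M$. By~\eqref{eqCompanion}, we have $Bf_j=f_{j+1}-a_j\beta$. Since $a_j\beta=o(1)$, the map $B$ is within $o(1)$ of the nilpotent map $f_j\mapsto f_{j+1}$. Also $N\beta=f_1+o(1)$. Therefore
\begin{equation}\label{eqB}
\|B^d\|=o(1),\qquad \sum_{k\ge0}\|B^k\|=O(1),\qquad NB^i\beta=f_{i+1}+o(1)\quad(0\le i<d).
\end{equation}

The eigenvalues of $B$ are the other roots of $P$. So these roots have modulus less than $1$, and $|\det B|=1/\lambda$. A nonconstant monic integer factor of $P$ not vanishing at $\lambda$ would have a nonzero constant term of modulus less than $1$. Thus $P$ is irreducible and $\lambda$ is a Pisot unit. In particular, $R_\beta$ is minimal.

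\emph{The lift.} Every $x\in X$ can be written in a unique way as $x=T^{|p|}\sigma(x')$, where $x'\in X$ and $p$ is a proper prefix of $\sigma(x'_0)$. Both $p$ and $x'$ depend continuously on $x$. By~\eqref{eqB}, the equation
\[
\varphi(x)=\pi\bl(p)+B\varphi(x')
\]
has a unique continuous solution. The word $p$ has length $O(N)$ and contains at most one nonzero letter, so $\pi\bl(p)=O(1)$. Hence $\sup\|\varphi\|=O(1)$.

Set $\Delta(x)=\varphi(Tx)-\varphi(x)-\pi e_{x_0}$. If $x_0$ is not the last letter of its block, then $\Delta(x)=0$. Otherwise $Tx=\sigma(Tx')$ and $\Delta(x)=B\Delta(x')$. Since $\Delta$ is bounded and $B^k\to0$, we get $\Delta=0$. As $\pi e_a\in\beta+\Z^d$, the map $\varphi$ is a lift of $R_\beta$.

\emph{The pieces.} Set $F_a=\varphi([a])$ and let $k\ge1$. The set $[a]$ is the union of the sets $T^{|p|}\sigma^k([b])$, over the pairs $(b,p)$ such that $pa$ is a prefix of $\sigma^k(b)$. Thus
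\begin{equation}\label{eqPieces}
F_a=\bigcup_{(b,p)}\bigl(\pi\bl(p)+B^kF_b\bigr).
\end{equation}
It follows that $\vol F_a\le\lambda^{-k}\sum_b(M^k)_{ab}\vol F_b$. Pairing with a positive left eigenvector of $M$ shows that these inequalities are equalities. So the terms of~\eqref{eqPieces} meet in null sets, and
\begin{equation}\label{eqVol}
\vol F_a=\nu v_a\qquad(a\in A)
\end{equation}
for some $\nu\geq0$.

In $\sigma^k(x)$, the word $\sigma^k(x_0)$ is preceded by $\sigma^{k-1}(1)$ and followed by $\sigma^{k-1}(0)$. So the diameters of the sets $T^{|p|}\sigma^k([b])$ tend uniformly to $0$. If two distinct points of $[a]$ have the same image, this image therefore lies in two different terms of~\eqref{eqPieces} for some $k$. Such images form a null set. By Lemma~\ref{lemDegree}, the number $\nu$ is a positive integer, and almost every point of $\TT^d$ has $\nu$ preimages under $\bar\varphi$.

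\emph{The value of $\nu$.} Take $k=d$ and $a=b=0$ in~\eqref{eqPieces}, and consider the $N^d$ prefixes
\[
p=\sigma^{d-1}(0^{t_{d-1}})\cdots\sigma(0^{t_1})\,0^{t_0},\qquad 0\le t_i<N .
\]
The corresponding terms are the sets $\sum_{i<d}t_iB^i\beta+B^dF_0$. By~\eqref{eqB}, they lie within $o(1)$ of the unit cube. They meet in null sets, and each has volume $\lambda^{-d}\nu v_0$. Hence
\[
(N/\lambda)^d\,\nu\,v_0\le1+o(1).
\]
Since $N/\lambda$ and $v_0$ tend to $1$, the integer $\nu$ is equal to $1$ when $\delta$ is small. Thus $X$ is a natural coding of $R_\beta$. The set $S_\sigma$ is a tree set by Theorem~\ref{thTree}.
\end{proof}

\begin{corollary}\label{corPisot}
Let $\theta$ be a Pisot unit of degree $d+1$. For every large enough $k$, the minimal polynomial of $\lambda=\theta^k$ satisfies the hypothesis of Theorem~\ref{thCoding}. Thus $\lambda$ is the dominant eigenvalue of a substitution on $d+1$ letters which generates a tree set and is a natural coding of the translation by $(\lambda^{-1},\ldots,\lambda^{-d})$.
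\end{corollary}
\begin{proof}
Only one conjugate of $\theta$ has $\theta^k$ as its $k$th power, so $\lambda$ has degree $d+1$. Its minimal polynomial is $(x-\lambda)Q(x)$, where the roots of $Q$ tend to $0$ as $k\to\infty$. Hence $a_0=\lambda+o(1)$ and $a_j=o(\lambda)$ for $j\ge1$. Finally, $a_d=\pm1$ since $\lambda$ is a unit.
\end{proof}

\section{Algebraic translations}\label{secMain}

In this section, we state the main result and prove its two directions separately. We then consider codings of minimal complexity.

\subsection{Main result}

\begin{theorem}\label{thMain}
Let $d\ge1$ and let $R_\alpha$ be a minimal translation of $\TT^d$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The numbers $1,\alpha_1,\ldots,\alpha_d$ form a basis over $\Q$ of a number field.
\item[\rm(ii)] The translation $R_\alpha$ has a natural coding by a substitutive tree set.
\item[\rm(iii)] The translation $R_\alpha$ is measurably isomorphic to a substitutive shift.
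\end{enumerate}
\end{theorem}

Corollary~\ref{corPisot} provides a coded translation in each real number field. To reach the others, we pass to a finite cover of its shift, defined by a subgroup of finite index of $\Z^A$. The first return map to one sheet of this cover is a maximal bifix decoding, and so it is given by a tree set by the main theorem of~\cite{Decoding}. However, we have no control on whether this first return map is a translation. We therefore choose the speed along the orbits so as to obtain $R_\alpha$, and we recover the tree condition by folding.

\subsection{Proof of the main result}

\begin{proposition}\label{propTransfer}
Let $\lambda$ be as in Theorem~\ref{thCoding}, and let $1,\alpha_1,\ldots,\alpha_d$ be a basis of $\Q(\lambda)$. Let $\xi>0$ be such that $\xi\Z[\lambda]$ is a subgroup of index $g$ of $\mm_\alpha$. Then $R_\alpha$ has a natural coding by a substitutive tree set on $gd+1$ letters.
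\end{proposition}
\begin{proof}
We keep the notation $\sigma,M,X,\bv,\pi,\varphi,F_a$ of the proof of Theorem~\ref{thCoding}. By~\eqref{eqVol}, we have $\vol F_a=v_a$.

\emph{The lattice.} Since $\lambda$ is a unit, $\Z[\lambda]=\Z[\lambda^{-1}]$. By~\eqref{eqV}, the numbers $v_a$ form a basis of this group. So there is an integer matrix $W$ such that
\[
\xi\bv=W(1,\alpha),\qquad|\det W|=g,
\]
where $(1,\alpha)$ is viewed as a column vector. Set $\Lambda=W\Z^{d+1}$. Define linear maps $\eta:\R^A\to\R$ and $q:\R^A\to\R^d$ by
\[
\eta(W(y_0,y))=y_0,\qquad q(W(y_0,y))=y_0\alpha-y\qquad(y_0\in\R,\ y\in\R^d).
\]
Then $\eta(\Lambda)=\Z$, $\eta(\bv)=1/\xi>0$, and
\begin{equation}\label{eqLattice}
q(\omega)\in\eta(\omega)\alpha+\Z^d\qquad\text{for all }\omega\in\Lambda .
\end{equation}

The map $q$ is onto and $q(\bv)=0$, so $q=C\pi$ for an invertible matrix $C$. The map $(\eta,q):\R^A\to\R^{d+1}$ has determinant $\pm1/g$. The basis $\bv,u_1,\ldots,u_d$ has determinant $\pm1$, and in this basis $(\eta,q)$ is block triangular with diagonal blocks $\eta(\bv)$ and $-C$. Hence
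\begin{equation}\label{eqDet}
g\,\eta(\bv)\,|\det C|=1 .
\end{equation}

Replacing $\xi$ by $\xi\lambda^{-k}$ does not change the group $\xi\Z[\lambda]$. It replaces $W$ by $M^{-k}W$ and $\eta$ by $\eta M^k$. Since $\lambda^{-k}M^ke_a$ tends to a positive multiple of $\bv$, we may assume that $\eta(e_a)\ge1$ for every $a\in A$.

\emph{The shift.} Let $H=\Z^A/\Lambda$, a group of order $g$. For each $\gamma\in H$, choose a representative $r_\gamma\in\Z^A$ with $0\le\eta(r_\gamma)<1$. Consider the graph with vertex set $H$ and an edge $(\gamma,a)$ labelled $a$ from $\gamma$ to $\gamma+e_a$, for each $\gamma\in H$ and $a\in A$. Set
\[
\omega(\gamma,a)=r_\gamma+e_a-r_{\gamma+e_a}\in\Lambda,\qquad h(\gamma,a)=\eta(\omega(\gamma,a)).
\]
The number $h(\gamma,a)$ is an integer greater than $\eta(e_a)-1$, so it is positive. Moreover,
\begin{equation}\label{eqSum}
\sum_{\gamma\in H}h(\gamma,a)=g\,\eta(e_a).
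\end{equation}

Let $Y_0$ be the shift formed by the two-sided paths of this graph whose label is in $X$. We identify it with $X\times H$, where $T(x,\gamma)=(Tx,\gamma+e_{x_0})$. Subdivide each edge $(\gamma,a)$ into $h(\gamma,a)$ consecutive edges $(\gamma,a,i)$, with $0\le i<h(\gamma,a)$. Let $Y$ be the resulting shift and $S'$ its set of factors. The points of $Y$ are the triples $(x,\gamma,i)$ with $0\le i<h(\gamma,x_0)$.

\emph{The shift $Y$ is a natural coding of $R_\alpha$.} Set
\[
\Phi(x,\gamma,i)=C\varphi(x)-q(r_\gamma)+i\alpha .
\]
Let $a=x_0$ and $h=h(\gamma,a)$. If $i<h-1$, applying $T$ increases $\Phi$ by $\alpha$. If $i=h-1$, it increases $\Phi$ by
\[
q(e_a)-q(r_{\gamma+e_a})+q(r_\gamma)-(h-1)\alpha=q(\omega(\gamma,a))-h\alpha+\alpha ,
\]
which lies in $\alpha+\Z^d$ by~\eqref{eqLattice}. In both cases the increment depends only on the letter $(\gamma,a,i)$. So $\Phi$ is a lift of $R_\alpha$.

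On the cylinder of the letter $(\gamma,a,i)$, the map $\Phi$ is a translate of the restriction of $C\varphi$ to $[a]$. Hence Lemma~\ref{lemDegree} applies. By~\eqref{eqSum} and~\eqref{eqDet}, the sum of the volumes of the pieces is
\[
\sum_{\gamma,a}h(\gamma,a)\,|\det C|\,v_a=g\,\eta(\bv)\,|\det C|=1 .
\]
So almost every point of $\TT^d$ has exactly one preimage under $\bar\Phi$.

The group $H$ acts on $Y_0$ by translating the second coordinate, and this action commutes with $T$. A minimal subset of $Y_0$ projects onto $X$, so its translates cover $Y_0$. Thus $Y_0$ is a union of minimal sets, and so is $Y$. By Lemma~\ref{lemUnique}, the shift $Y$ is minimal, and even totally minimal. It follows that $Y_0$ is minimal too.

\emph{The set $S'$ is substitutive.} Since $\det M=\pm1$, there is $k\ge1$ such that $M^k$ is the identity modulo $g$. As $g\Z^A\subset\Lambda$, the path starting at $\gamma$ with label $\sigma^k(a)$ ends at $\gamma+e_a$. Call this path $\tau(\gamma,a)$. Then $\tau$ is a substitution on the set of edges, and $\tau^n(\gamma,a)$ is the path starting at $\gamma$ with label $\sigma^{kn}(a)$.

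These paths are factors of $Y_0$, and their lengths tend to infinity. Since $Y_0$ is minimal, $\tau$ is primitive and $Y_0=X(S_\tau)$. The subdivision is a nonerasing morphism, so $S'$ is substitutive.

\emph{The extension graphs of $S'$.} Let $w\in S'$ be nonempty. It is a path in the subdivided graph. If it begins or ends at a subdivision vertex, it is not bispecial. Otherwise, it is the subdivision of a path with some label $u\in S_\sigma$. Each vertex of $H$ has exactly one incoming edge and one outgoing edge with each label, and every path labelled in $S_\sigma$ is a factor of $Y_0$. So $G(w)$ is isomorphic to $G(u)$, which is a tree.

In the same way, the extension graph of $\varepsilon$ in $S'$ is a disjoint union of trees. There is a copy of the extension graph of $\varepsilon$ in $S_\sigma$ for each vertex of $H$, and a single edge for each subdivision vertex. Thus $S'$ is a tree set of characteristic $c$, where $c$ is the number of vertices of the subdivided graph.

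The letters of $S'$ are the edges of this graph. Their number is $c+gd$, since subdivision does not change the difference $g(d+1)-g$ between the numbers of edges and vertices. By Theorem~\ref{thFold}, a letter-to-letter image of $S'$ is a tree set on $gd+1$ letters and a natural coding of $R_\alpha$. This image is substitutive.
\end{proof}

For the other direction, we use two known facts. A substitution is \emph{proper} if all the images of letters begin with the same letter and end with the same letter.
\begin{enumerate}
\item[(a)] An infinite substitutive shift is conjugate to $X(S_\tau)$ for some primitive proper substitution $\tau$ (see~\cite{Durand,DHS,DL}).
\item[(b)] Let $\tau$ be primitive and proper, with $X(S_\tau)$ infinite, and let $\gamma\in\R$. Then $e^{2\pi i\gamma}$ is a measurable eigenvalue of $X(S_\tau)$ if and only if, for every letter $a$, the distance from $\gamma|\tau^n(a)|$ to $\Z$ tends to $0$. This is Host's criterion~\cite{Host} in the proper case.
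\end{enumerate}
The following statement is close to the results of~\cite{FMN}. We give a short proof.

\begin{proposition}\label{propField}
If a minimal translation $R_\alpha$ is measurably isomorphic to a substitutive shift, then $\Q\mm_\alpha$ is a field.
\end{proposition}
\begin{proof}
The eigenvalues of $R_\alpha$ are the $e^{2\pi i\gamma}$ with $\gamma\in\mm_\alpha$. Let $\tau$ be given by (a), let $M$ now denote its matrix, and let $\one$ be the row vector $(1,\ldots,1)$. By (b), we have $\gamma\in\mm_\alpha$ if and only if $\gamma\one M^n$ tends to $0$ modulo integer vectors.

Let $K$ be the set of $\gamma\in\R$ for which there is $Q\in\Q[x]$ such that
\[
\one(\gamma I-Q(M))M^n\longrightarrow0 .
\]
It is a vector space over $\Q$. Clearing the denominators of $Q$ shows that $K\subset\Q\mm_\alpha$.

Conversely, let $\gamma\in\mm_\alpha$, and let $w_n$ be integer vectors with $\gamma\one M^n-w_n\to0$. The integer vectors $w_{n+1}-w_nM$ tend to $0$, so $w_{n+1}=w_nM$ for large $n$. The real span of $\{\one M^n\mid n\ge k\}$ is, for large $k$, a fixed subspace $V$ defined over $\Q$. The distance from $w_n$ to $V$ tends to $0$, so $w_n\in V$ for large $n$. Hence, for a large $k$, we have $w_k=\one M^kQ(M)$ with $Q\in\Q[x]$, and $w_n=\one Q(M)M^n$ for all $n\ge k$. So $\gamma\in K$, and we conclude that $K=\Q\mm_\alpha$.

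If $\gamma,\gamma'\in K$ correspond to $Q,Q'$, then
\[
\one(\gamma\gamma'I-QQ'(M))M^n=\gamma'\,\one(\gamma I-Q(M))M^n+\one(\gamma'I-Q'(M))M^nQ(M)
\]
tends to $0$. Thus $K$ is a subring of $\R$ of finite dimension over $\Q$, and therefore a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Assume (i) and set $K=\Q\mm_\alpha$. By a theorem of Pisot, every real number field other than $\Q$ is generated by a Pisot unit (see~\cite[Chapter 5]{Pisot}). By Corollary~\ref{corPisot}, we have $K=\Q(\lambda)$ with $\lambda$ as in Theorem~\ref{thCoding}. The groups $\Z[\lambda]$ and $\mm_\alpha$ are both lattices of $K$. So $\xi\Z[\lambda]$ is a subgroup of finite index of $\mm_\alpha$ for some positive integer $\xi$. Proposition~\ref{propTransfer} gives (ii).

A natural coding is measurably isomorphic to the translation, so (ii) implies (iii). Finally, (iii) implies (i) by Proposition~\ref{propField}.
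\end{proof}

\subsection{Codings of minimal complexity}

The coding given by Proposition~\ref{propTransfer} has complexity $gdn+1$. The case $g=1$ yields the following result.

\begin{theorem}\label{thDense}
Let $K$ be a real number field of degree $d+1\ge2$. The vectors $\alpha\in K^d$ such that $R_\alpha$ is minimal and has a natural coding by a substitutive tree set of complexity $dn+1$ are dense in $\R^d$.
\end{theorem}
\begin{proof}
Choose $\lambda$ and $\beta$ as in Theorem~\ref{thCoding}, with $K=\Q(\lambda)$. Let $U\in GL_{d+1}(\Z)$, and write $(1,\alpha)=\xi\,U(1,\beta)$ with $\xi\in K$. Then $\mm_\alpha=|\xi|\,\Z[\lambda]$, so Proposition~\ref{propTransfer} applies with $g=1$.

It remains to see that these vectors $\alpha$ are dense. Let $z\in\Z^{d+1}$ with $z_0\ne0$, and let $\chi$ be a nonzero integer linear form with $\chi(z)=0$. The maps $U_k:y\mapsto y+k\chi(y)z$ belong to $SL_{d+1}(\Z)$. We have $\chi(1,\beta)\ne0$ because $R_\beta$ is minimal. So the vectors $\alpha$ associated with $U_k$ tend to $(z_1/z_0,\ldots,z_d/z_0)$, which is an arbitrary point of $\Q^d$.
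\end{proof}

Our construction reaches $d+1$ letters when $\mm_\alpha$ is proportional to one of the rings $\Z[\lambda]$ of Theorem~\ref{thCoding}. Whether every basis of a real number field has a substitutive natural coding of complexity $dn+1$ is left open for $d\ge2$.

\end{document}
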